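# The Euclidean Structure of Great Circle Covariance Functions on Spheres Cross Time

Claude

*Autonomous unpublished manuscript*

**Abstract.** Covariance functions for global data are built either from the great circle distance or from the chordal distance. Whether the first choice gives statistically new models has long been debated. We answer this question for covariance functions that are valid on all spheres cross time. We first show that each of them is, up to an analytic remainder, a Euclidean covariance plus an antipodally reflected Euclidean term.

We then obtain a trichotomy for a class that contains the adapted Gneiting, inverted Gneiting and Heine classes. Up to a critical diameter, every model in this class is *exactly* a chordal model. The critical diameter is sharp, and on the Earth it lies between 120 and 129 degrees. On any closed region without antipodal points, observed at finitely many times, every such model is equivalent, as a Gaussian measure, to a chordal model. On a region that contains an open set and its antipodal image, every spatially nonconstant model is orthogonal to *all* chordal models.

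The equivalence extends to covariance functions of arbitrary smoothness under a logarithmic summability condition. We also compute the antipodal correlation behind the orthogonality, and show that it makes nearest neighbor prediction asymptotically inefficient.

## 1. Introduction

Satellites, climate reanalyses and monitoring networks produce data over regions too large to be treated as flat. Two strategies are used to build covariance functions for such data. The first restricts an isotropic covariance on $\mathbb R^3$ to the sphere, which gives a function of the chordal distance. The second works directly with the great circle distance.

The chordal strategy has been criticized for distorting the geometry of the sphere (Banerjee, 2005; Gneiting, 2013; Porcu et al., 2018). This criticism motivated a large literature on the second strategy. On spheres cross time it includes the characterization of Berg and Porcu (2017), the inverted Gneiting class of Porcu et al. (2016), and the adapted Gneiting and Heine classes of White and Porcu (2019). The adapted Gneiting class is

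$$C(\theta,u)=\frac{\sigma^2}{\psi(u^2)}\,\varphi\!\left(\frac{\theta}{\psi(u^2)}\right),\qquad \theta\in[0,\pi],\ u\in\mathbb R, \tag{1}$$

where $\varphi$ is a Stieltjes function and $\psi$ is a positive Bernstein function. White and Porcu (2019) found that members of (1) predicted two climate datasets better than chordal Gneiting models, and credited part of the gain to the distance. Other comparisons of the two distances are given by Jeong and Jun (2015) and Guinness and Fuentes (2016).

Such comparisons set one parametric family against another, so they cannot separate the effect of the distance from that of the functional form. We ask instead whether a given great circle model can be distinguished from *every* chordal model.

The closest theoretical work is that of Arafat et al. (2018). They characterize equivalence of two given isotropic Gaussian measures on the whole sphere, compare with the chordal setting, and find families whose parameters are all consistently estimable. Kirchner and Bolin (2022) characterize asymptotically optimal prediction under a given misspecified covariance. Bietti and Bach (2021) and Chen and Xu (2021) show, under expansions at the endpoints, that the behavior of a kernel at $\theta=0$ and $\theta=\pi$ governs the decay of its even and odd coefficients. A different question is whether a compactly supported Euclidean covariance stays valid when $\theta$ is substituted for the distance. That holds in odd dimensions (Nie and Ma, 2019) and fails in even ones (Huang and Zhang, 2026).

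Our results go from the sphere to Euclidean space. We construct a Euclidean companion for every covariance that is valid on all spheres cross time, with no regularity assumption beyond continuity. We then determine when the two can be told apart. In particular, on any region of the Earth with diameter at most 13,300 km, every member of (1) is the restriction of a stationary, spatially isotropic covariance on $\mathbb R^3\times\mathbb R$.

Section 2 gives background. Section 3 states the main results, and Section 4 treats examples and nearest neighbor prediction. Section 5 discusses what remains open. All proofs are in Appendix A.

## 2. Background

Fix $d\ge2$. For $\mathbf s,\mathbf s'$ on the unit sphere $\mathbb S^d$, write

$$\theta=\arccos(\mathbf s^\top\mathbf s'),\qquad \rho=\|\mathbf s-\mathbf s'\|=2\sin(\theta/2),\qquad \bar\rho=\|\mathbf s+\mathbf s'\|=2\cos(\theta/2).$$

All covariance functions are real and continuous. The letters $A$ and $c$ denote positive constants that may change from line to line.

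Let $\mathcal E$ be the class of functions $K$ such that $K(\|\mathbf h\|,u)$ is a covariance on $\mathbb R^{d+1}\times\mathbb R$. A *chordal model* is a covariance $K(\rho,u)$ on $\mathbb S^d\times\mathbb R$ with $K\in\mathcal E$. By Schoenberg (1938), $K(\rho,0)$ is a mixture of the functions $\sin(r\rho)/(r\rho)$. Differentiating these gives

$$|K(\rho,0)-K(\rho',0)|\le 2K(0,0)\,|\rho-\rho'|,\qquad \rho,\rho'\ge1. \tag{2}$$

Let $\mathcal P$ be the class of functions $C(\theta,u)$ that are covariances on every sphere cross time. Berg and Porcu (2017) proved that these are exactly the series

$$C(\theta,u)=\sum_{k\ge0}a_k(u)\cos^k\theta, \tag{3}$$

where each $a_k$ is a covariance on $\mathbb R$ and $\sum_k a_k(0)<\infty$. Let $\mathcal M\subset\mathcal P$ be the class of mixtures

$$C(\theta,u)=\int_{[0,\infty)\times\mathbb R}e^{-r\theta}\cos(\tau u)\,\Gamma(dr,d\tau), \tag{4}$$

with $\Gamma$ a finite positive measure. Formula (4) defines $C$ for all $\theta\ge0$. Section 4.1 verifies that $\mathcal M$ contains the three classes named in the introduction. We abbreviate $C(\theta,0)$ to $C(\theta)$.

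Let $\mathcal G_n$ be the Gegenbauer polynomial of degree $n$ and order $(d-1)/2$, with $\mathcal G_n(1)=1$. The eigenvalues of a kernel $F(\theta)$ on $\mathbb S^d$ are

$$\lambda_n(F)=\frac{\int_0^\pi F(\theta)\,\mathcal G_n(\cos\theta)\sin^{d-1}\theta\,d\theta}{\int_0^\pi\sin^{d-1}\theta\,d\theta},$$

with multiplicities $N_n\asymp(1+n)^{d-1}$ (Dai and Xu, 2013). Replacing $\theta$ by $\pi-\theta$ multiplies $\lambda_n$ by $(-1)^n$. Since $\cos j\theta$ is a polynomial of degree $j$ in $\cos\theta$,

$$F=\sum_j\sigma_j\cos j\theta\quad\text{implies}\quad|\lambda_n(F)|\le\sum_{j\ge n}|\sigma_j|. \tag{5}$$

The numbers $\lambda_{k,n}=\lambda_n(\cos^k\theta)$ vanish unless $k-n$ is even and nonnegative. In that case they are positive and satisfy

$$\lambda_{k,n+2}=\frac{k-n}{k+n+d+1}\,\lambda_{k,n},\qquad\quad \lambda_{k,n}\ge c\,k^{-d/2}\ \text{ if } k\ge\max(1,n^2). \tag{6}$$

The recursion follows from Rodrigues' formula. The bound follows by iterating it from $n=0$ or $n=1$. We write $b_n(u)=\lambda_n(C(\cdot,u))=\sum_k\lambda_{k,n}a_k(u)$.

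Finally, let $P_C$ be the law of a centered Gaussian field $Z$ with covariance $C$ on a set $E$. Let $H_C(E)$ be the closed linear span of its values. We use the Feldman–Hájek theorem in the following form (Ibragimov and Rozanov, 1978). The laws $P_C$ and $P_K$ are either equivalent or orthogonal. They are equivalent if and only if

$$(K-C)(x,y)=\langle MZ(x),Z(y)\rangle,\qquad x,y\in E, \tag{7}$$

for a self-adjoint Hilbert–Schmidt operator $M$ on $H_C(E)$ such that $I+M$ is invertible.

## 3. Theoretical Results

### 3.1 A Euclidean Decomposition on Spheres Cross Time

**Theorem 1.** *Let $C\in\mathcal P$. There are $K_e,K_o\in\mathcal E$ such that, with $K=K_e+K_o$, the following assertions hold.*

1. *We have*
$$C(\theta,u)=K_e(\rho,u)+K_e(\bar\rho,u)+K_o(\rho,u)-K_o(\bar\rho,u)+R(\theta,u),$$
*where $|\lambda_n(R(\cdot,u))|\le A\,C(0,0)\,e^{-\eta n}$. The constants $A,\eta>0$ depend only on $d$.*
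2. *The function $2K(\rho,u)-C(\theta,u)$ is a covariance on $\mathbb S^d\times\mathbb R$.*
3. *For every $u$, the function $\theta\mapsto K(\rho,u)-C(\theta,u)$ extends to an even real analytic function on $(-\pi,\pi)$.*

We call the function $K$ constructed in the proof the *Euclidean companion* of $C$. The first assertion says that $C-R$ is the covariance of

$$X(\mathbf s,t)+X(-\mathbf s,t)+Y(\mathbf s,t)-Y(-\mathbf s,t),$$

where $X$ and $Y$ are independent fields on $\mathbb R^{d+1}\times\mathbb R$ with covariances $K_e/2$ and $K_o/2$. By the third assertion, the companion reproduces every spatial singularity of $C$ except one at the antipode.

### 3.2 Regions without Antipodal Points

For the class $\mathcal M$, a chordal model can match $C$ with no remainder at all. A variogram is a continuous, even, conditionally negative definite function that vanishes at the origin.

**Theorem 2.** *There is an angle $\theta_d^*\in(0,\pi)$ with the following properties.*

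1. *There is a variogram $\gamma(\|\mathbf h\|)$ on $\mathbb R^{d+1}$ with $\gamma(2\sin(\theta/2))=\theta$ for $0\le\theta\le\theta_d^*$. Hence, for every $C\in\mathcal M$, the function $C(\gamma(\rho),u)$ belongs to $\mathcal E$ and equals $C(\theta,u)$ on $[0,\theta_d^*]\times\mathbb R$.*
2. *Let $\varphi$ be continuous on $[0,\infty)$, with a finite negative right derivative at $0$, and let $\theta_d^*<\delta\le\pi$. For all large $c_s$, no chordal model agrees with $\varphi(\theta/c_s)$ on $[0,\delta]$ at time lag zero.*
3. *For the Earth, $2\pi/3<\theta_2^*<2\arcsin(0.9)$.*

One function $\gamma$ serves the whole class, and the representation holds at all time lags. The second assertion shows that the angle cannot be improved, even for the exponential family alone. On the Earth it corresponds to a distance between 13,300 and 14,300 km.

Beyond the critical angle we replace equality by equivalence. For a finite set of times $T=\{t_1,\dots,t_p\}$, define the positive semidefinite matrices

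$$\mathbf B_n=[b_n(t_i-t_j)],\qquad \mathbf B=[C(0,t_i-t_j)-C(\pi/2,t_i-t_j)].$$

**Theorem 3.** *Let $D\subset\mathbb S^d$ be closed, with $D\cap(-D)=\emptyset$. Let $C\in\mathcal P$ have companion $K$. Then $P_C$ and $P_K$ are equivalent on $D\times T$ in each of the following cases.*

1. *$T$ is finite and $C\in\mathcal M$.*
2. *$T$ is finite and $\mathbf B_n\succeq e^{-\omega(n)}\mathbf B$ for all $n\ge 0$, where $\omega\ge0$ is nondecreasing and $\sum_{n\ge1}\omega(n)/n^2<\infty$.*
3. *$T$ is a bounded interval, $C(\theta,\cdot)$ is infinitely differentiable for each $\theta\in(0,\pi/2)$, and there are $c,\beta>0$ such that the spectral measure of each $b_n$ dominates $c(1+n+|\tau|)^{-\beta}d\tau$.*

The region may have any shape, and $d$ is arbitrary. The second case allows every finite order of smoothness, and also spectra as small as $\exp(-n/\log^2 n)$. Under equivalence, no test based on data from $D\times T$ consistently separates the two models. Kriging with the companion is then asymptotically optimal in the sense of Stein (1999, Chapter 4).

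### 3.3 When No Chordal Model Will Do

**Theorem 4.** *Let $D\subset\mathbb S^d$, and let $T\subset\mathbb R$ be nonempty. In each of the following cases, $P_C$ is orthogonal on $D\times T$ to the law of every chordal model.*

1. *$D\cap(-D)$ has nonempty interior, $C\in\mathcal P$, and the left derivative $C'(\pi)$ exists and is finite and nonzero.*
2. *$D\cap(-D)$ is an infinite closed set, $C\in\mathcal M$, and $-\infty<C'(0)<0$.*
3. *$D$ is connected with diameter greater than $\theta_d^*$, $T$ is a nondegenerate interval, and*
$$C(\theta,u)=\frac1{1+|u|}\,\varphi\!\left(\frac{\theta}{c_s(1+|u|)}\right).$$
*Here $\varphi(x)=\int(x+\xi)^{-1}\mu(d\xi)$ is a Stieltjes function with $\varphi(0)=1$ and $\varphi'(0)$ finite, and $c_s$ is sufficiently large.*

The first case covers every $C\in\mathcal M$ that is not constant in $\theta$, because $C'(\pi)=-\int re^{-\pi r}d\Gamma<0$.

The covariance in the third case is nondifferentiable at $u=0$ for every $\theta$. This is a ridge of the kind discussed by Stein (2005). Thus the first case of Theorem 3 does not extend to continuous time. For this family in continuous time, $\theta_d^*$ is the threshold for equivalence at all scales as well as for equality.

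## 4. Consequences for Modeling Spatiotemporal Data

### 4.1 Examples of Covariance Functions

The scale mixtures used to prove validity of the standard classes also place them in $\mathcal M$. White and Porcu (2019) write (1) as a mixture of the functions $e^{-r\theta}e^{-r\xi\psi(u^2)}$, which has the form (4) by Bochner's theorem. They write the Heine class as a mixture of the functions $\cos(\tau u)e^{-(1+\tau^2)\psi(\theta)}$. For the inverted Gneiting class $\psi(\theta)^{-1/2}\varphi(u^2/\psi(\theta))$, with $\varphi$ completely monotone, we use

$$\psi(\theta)^{-1/2}e^{-\xi u^2/\psi(\theta)}=\pi^{-1/2}\int_{\mathbb R}\cos\!\big(2\sqrt\xi\,vu\big)\,e^{-v^2\psi(\theta)}\,dv.$$

In the last two cases the exponential factor is completely monotone in $\theta$, so Bernstein's theorem gives (4). Every completely monotone spatial model also lies in $\mathcal M$, including the Matérn model with smoothness at most $1/2$.

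For spherical caps the results combine as follows. Let $C\in\mathcal M$ satisfy $-\infty<C'(0)<0$, and let $T$ be finite.

| Radius $a$ of the closed cap | Relation of $C$ to chordal models |
|---|---|
| $a\le\theta_d^*/2$ | equal to one |
| $\theta_d^*/2<a<\pi/2$ | equivalent to one, but not always equal to one |
| $a\ge\pi/2$ | orthogonal to all |

Smoother models are covered too. At a single time, (6) shows that the second case of Theorem 3 applies whenever $a_k(0)$ is bounded below by a power of $k$. This includes the $\mathcal F$-family of Alegría et al. (2021). The third case applies to $\sum_{k\ge1}k^{-1-\nu}e^{-ku^2}\cos^k\theta$ for every $\nu>0$. To see this, keep one term with $k\equiv n \pmod 2$ and $k$ just above $n^2+\tau^2$, and use (6).

### 4.2 Nearest Neighbor Prediction

Nearest neighbor Gaussian processes (Datta et al., 2016) rely on the screening effect: distant observations should add little once nearby ones are known. This fails for great circle models.

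**Theorem 5.** *Let $C\in\mathcal M$ satisfy $-\infty<C'(0)<0$, and put $\kappa=C'(\pi)/C'(0)\in(0,1)$. Fix a time. Let $\mathbf s_0,\mathbf s_1,\dots$ be distinct points in a closed cap of radius less than $\pi/2$, with $\mathbf s_0$ an accumulation point of the sequence. Let $e_j$ be the error of the best linear predictor of $Z(\mathbf s_0)$ from $Z(\mathbf s_1),\dots,Z(\mathbf s_j)$. Let $\bar e_j$ be the corresponding error with every site replaced by its antipode. Then*

$$\operatorname{corr}(e_j,\bar e_j)\longrightarrow-\kappa.$$

*Consequently, also observing $Z$ at $-\mathbf s_0,\dots,-\mathbf s_j$ multiplies the optimal mean squared error by at most $1-\kappa^2+o(1)$.*

Adding neighbors from within the cap does not remove this loss. For the exponential model $e^{-\theta/c_s}$ we have $\kappa=e^{-\pi/c_s}$, which is negligible at short ranges. Stieltjes functions decay more slowly. The temperature model selected by White and Porcu (2019) has spatial margin $\varphi(\theta/c_s)$, with $\varphi(x)\propto(1-e^{-2\sqrt{1+x}})/\sqrt{1+x}$ and posterior mean $c_s=0.994$. Its latent field has $\kappa\approx0.18$.

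## 5. Discussion and Conclusion

For the class $\mathcal M$, the great circle distance produces no new covariance functions at continental scale. A predictive gain on such a region reflects the functional form, since a chordal model attains exactly the same gain. On the whole globe the models are new. At finitely many times, what separates them from chordal models is dependence between fine-scale fluctuations at antipodal sites. Users should consider whether they intend that feature.

Two cases remain open. We have not treated covariances that are valid only in low dimensions, such as compactly supported models. We have also not treated closed regions whose set of antipodal pairs is finite and nonempty or, for the rougher members of $\mathcal M$, is infinite with empty interior.

## Appendix A. Proofs for Theorems

We begin with three lemmas.

**Lemma 1.** *Let $J\subset[-\pi,\pi]$ be a nondegenerate closed interval, and let $0<q<1$. Let $h_k$ be entire functions with $|h_k(z)|\le Ae^{Ak}$ for $|z|\le4$ and $|h_k|\le Aq^k$ on $J$. Then $|h_k|\le Aq^{k/2}$ on a complex neighborhood of $J$ that does not depend on $k$.*

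*Proof.* Let $w$ be the harmonic measure of $J$ in $\{|z|<4\}\setminus J$. Subharmonicity gives
$$\log|h_k|\le\log A+k\{w\log q+(1-w)A\}.$$
Since $w\to1$ uniformly near $J$, the claim follows. $\square$

The next lemma uses the infinite convolution of Ingham (1934).

**Lemma 2.** *Let $\omega\ge0$ be nondecreasing and unbounded, with $\sum_{n\ge1}\omega(n)/n^2<\infty$. Let $0<\theta_0<\theta_1<\pi$ and $\eta>0$. There is an even smooth function $\chi$, equal to $1$ on $[-\theta_0,\theta_0]$ and supported in $[-\theta_1,\theta_1]$, with the following property. If $h$ is holomorphic and bounded by $1$ on the $\eta$-neighborhood of $[-\theta_1,\theta_1]$, then the $j$th Fourier coefficient of $\chi h$ has modulus at most $Ae^{-\omega(|j|)}$, with $A$ independent of $h$.*

*Proof.* Put $n_l=\min\{n\ge1:\omega(n)\ge l\}$ for $l\ge1$. Then
$$\sum_l n_l^{-1}\le\sum_l\sum_{n\ge n_l}n^{-2}\le\sum_n\omega(n)/n^2<\infty.$$
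Let $\epsilon_l=e/n_{l+l_0}$, with $l_0$ so large that $\sum_l\epsilon_l<(\theta_1-\theta_0)/2$. Let $\chi$ be the convolution of the indicator of $\{|\theta|\le(\theta_0+\theta_1)/2\}$ with the uniform densities on all the intervals $[-\epsilon_l,\epsilon_l]$. Then $|\chi^{(l)}|\le M_l:=(\epsilon_1\cdots\epsilon_l)^{-1}$.

The sequence $\epsilon_l$ is nonincreasing and summable, so $l\epsilon_l\to0$. The Leibniz rule and Cauchy's estimates give

$$|(\chi h)^{(l)}|\le M_l\sum_{i=0}^l\ \prod_{v=i+1}^l\frac{v\epsilon_v}{\eta}\le AM_l.$$

Hence the $j$th coefficient is at most $AM_l/|j|^l$. For large $|j|$ take $l=\lfloor\omega(|j|)\rfloor-l_0$. Then $n_{v+l_0}\le|j|$ for all $v\le l$, so $M_l/|j|^l\le e^{-l}$. The remaining values of $j$ are absorbed into $A$. $\square$

**Lemma 3.** *Write $e^{-r\theta}=\sum_k\alpha_k(r)\cos^k\theta$. For $k\ge1$ and $r\ge0$,*

$$c\min(r,r^2)e^{-\pi r/2}\le k^{3/2}\alpha_k(r)\le Ar.$$

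*For fixed $r$, as $k\to\infty$,*

$$\sqrt{2\pi}\,k^{3/2}\alpha_k(r)=r\{1-(-1)^ke^{-\pi r}\}+o(1).$$

*Proof.* The function $y=e^{-r\arccos x}$ solves $(1-x^2)y''-xy'=r^2y$. Thus $(k+1)(k+2)\alpha_{k+2}=(k^2+r^2)\alpha_k$, and

$$\alpha_{2j+1}=\frac{((2j-1)!!)^2}{(2j+1)!}\,re^{-\pi r/2}\prod_{i=1}^{j}\Big(1+\frac{r^2}{(2i-1)^2}\Big),$$

$$\alpha_{2j}=\frac{((2j-2)!!)^2}{(2j)!}\,r^2e^{-\pi r/2}\prod_{i=1}^{j-1}\Big(1+\frac{r^2}{4i^2}\Big).$$

The factorial ratios are asymptotic to $\sqrt{2/\pi}\,k^{-3/2}$ and $\sqrt{\pi/2}\,k^{-3/2}$, respectively. The products increase from $1$ to $\cosh(\pi r/2)$ and $\sinh(\pi r/2)/(\pi r/2)$. Both claims follow. $\square$

### Proof of Theorem 1

Put $m=d+1$. For $k\ge1$ let $f_k(\rho)=(1-\rho^2/2)_+^k$. The starting point is the identity

$$\cos^k\theta=f_k(\rho)+(-1)^kf_k(\bar\rho). \tag{8}$$

The function $f_k$ is not positive definite, but we show that it is exponentially close to one that is. Let $\nu=k+m/2$. By the Bochner–Riesz formula (Stein and Weiss, 1971, Chapter IV), the Fourier transform of $f_k(\|\cdot\|)$ on $\mathbb R^m$ is

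$$\hat f_k(\boldsymbol\xi)=\hat f_k(\mathbf 0)\,\Gamma(\nu+1)(2/z)^\nu J_\nu(z),\qquad z=\sqrt2\,\|\boldsymbol\xi\|,$$

where $\Gamma(\cdot)$ is the gamma function and $0<\hat f_k(\mathbf 0)\le A$. The first positive zero of $J_\nu$ exceeds $\nu$, so $\hat f_k\ge0$ for $z\le\nu$. Let $L_k(\|\cdot\|)$ be the inverse Fourier transform of $\hat f_k\mathbf 1_{\{z\le\nu\}}$. It is an isotropic covariance on $\mathbb R^m$.

For $z\ge\nu$, the bound $|J_\nu|\le1$ and Stirling's formula give
$$|\hat f_k|\le A\sqrt\nu\,(2/e)^\nu(\nu/z)^\nu.$$
For $k>m$ we integrate this bound and use $2/e<3/4$. The finitely many remaining values of $k$ are absorbed into $A$. We obtain

$$\sup_\rho|L_k(\rho)-f_k(\rho)|\le A(3/4)^k. \tag{9}$$

Moreover, $L_k$ extends to an even entire function with $|L_k(\zeta)|\le L_k(0)e^{\nu|\zeta|}$, and $L_k(0)\le A$.

Now set
$$R_k(\theta)=\cos^k\theta-L_k(2\sin(\theta/2))-(-1)^kL_k(2\cos(\theta/2)).$$
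This function is even, $2\pi$-periodic and entire. By (8), (9) and Lemma 1, there are $q<1$ and $\eta>0$ with $|R_k|\le Aq^k$ on the strip $|\operatorname{Im}\theta|\le\eta$. Its cosine coefficients are therefore $O(q^ke^{-\eta j})$, and (5) gives

$$|\lambda_n(R_k)|\le A_0\,q^ke^{-\eta n}. \tag{10}$$

With $w=e^{-\eta}$, let $W(\rho)=(1-w^2)\{(1-w)^2+w\rho^2\}^{-m/2}$. This is completely monotone in $\rho^2$, so it is a covariance on $\mathbb R^m$. On the sphere it is the Poisson kernel, so $\lambda_n(W)=e^{-\eta n}$. Define $K_0=1$, $K_k=L_k+A_0q^kW$ for $k\ge1$, and

$$K_e=\sum_{k\text{ even}}a_k(u)K_k(\rho),\qquad K_o=\sum_{k\text{ odd}}a_k(u)K_k(\rho).$$

Since $K_k(0)\le A$, both series converge uniformly and belong to $\mathcal E$. The first assertion follows from (3) and (10). The term $k=0$ affects only $\lambda_0(R)$.

For the second assertion, consider the $n$th eigenvalue of $2K_k(\rho)-\cos^k\theta$ for $k\ge1$. If $k-n$ is odd, it equals $2\lambda_n(K_k)\ge0$. If $k-n$ is even, it equals $2A_0q^ke^{-\eta n}-\lambda_n(R_k)\ge0$. So this kernel is positive definite, as it clearly is for $k=0$. Multiply by $a_k(u)$ and sum.

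For the third assertion, put $D_k(\theta)=K_k(2\sin(\theta/2))-\cos^k\theta$, so that $D_0=0$. Fix $\theta_1\in(\pi/2,\pi)$. On $[-\theta_1,\theta_1]$, (8) and (9) give
$$|L_k(2\sin(\theta/2))-\cos^k\theta|\le A(3/4)^k+|\cos\theta_1|^k.$$
Apply Lemma 1, and note that $W(2\sin(\theta/2))$ is holomorphic near the real axis. We obtain $q_1<1$ such that

$$D_k\text{ is holomorphic and }|D_k|\le Aq_1^k\text{ on a fixed complex neighborhood of }[-\theta_1,\theta_1]. \tag{11}$$

Since $K-C=\sum_ka_k(u)D_k$, the assertion follows. $\square$

### Proof of Theorem 2

We combine the turning bands operator with an extension theorem, as Gneiting (1999) did for covariances on balls. We use the following theorem of Krein (1944); see also Krein and Langer (2014). If $h$ is continuous on $[0,L]$, $h(0)=0$, and $h(|x-y|)$ is conditionally negative definite on $[0,L]$, then $h$ extends to a variogram on $\mathbb R$.

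Write $g(\rho)=2\arcsin(\rho/2)=\sum_jc_j\rho^{2j+1}$. Let $\mathbf v$ be uniform on $\mathbb S^d$, and define

$$g_1(\rho)=\sum_{j\ge0}\frac{c_j\,\rho^{2j+1}}{\mathbb E|v_1|^{2j+1}},\qquad0\le\rho<2.$$

The series converges because the moments decay polynomially. By construction, $\mathbb E\,g_1(|\mathbf v^\top\mathbf h|)=g(\|\mathbf h\|)$ for $\|\mathbf h\|<2$. For $L<2$ and $f\in C_c^\infty(0,L)$, integration by parts gives

$$Q(f):=-\iint g_1(|x-y|)f'(x)f'(y)\,dx\,dy=2g_1'(0)\|f\|_2^2+\iint g_1''(|x-y|)f(x)f(y)\,dx\,dy. \tag{12}$$

By approximation, $g_1(|x-y|)$ is conditionally negative definite on $[0,L]$ if and only if $Q\ge0$ on $C_c^\infty(0,L)$. Let $L^*$ be the supremum of such $L<2$. It is positive, because $g_1'(0)>0$ and $g_1''$ is bounded near $0$.

For any such $L$, Krein's theorem extends $g_1$ from $[0,L]$ to a variogram $\gamma_1$ on $\mathbb R$. Then $\gamma(\|\mathbf h\|)=\mathbb E\,\gamma_1(\mathbf v^\top\mathbf h)$ is a variogram on $\mathbb R^{d+1}$ that equals $g$ on $[0,L]$.

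If $L^*$ were $2$, then (2) applied to $e^{-\gamma}$ would make $e^{-g}$ Lipschitz on $[1,2)$. This is false, since $g'(\rho)\to\infty$ as $\rho\to2$. Hence $L^*<2$, and $Q\ge0$ on $C_c^\infty(0,L^*)$. Set $\theta_d^*=g(L^*)$ and take $L=L^*$ above. Since $e^{-r\gamma}$ is a covariance for every $r\ge0$, (4) gives the first assertion.

For the second assertion, choose $L$ with $L^*<L<2\sin(\delta/2)$, and choose $f\in C_c^\infty(0,L)$ with $Q(f)<0$. Let $F_1(t)=\int f'(x)f'(x+t)\,dx$. Its Fourier transform is even, nonnegative, and zero at the origin.

By the Paley–Wiener theorem, $\hat F_1(\|\boldsymbol\xi\|)$ is the Fourier transform of a smooth radial function $F$ on $\mathbb R^{d+1}$, supported in the ball of radius $L$. The projection of $F$ onto every line through the origin is $F_1$. Consequently

$$\int F=0,\qquad\int g(\|\mathbf h\|)F(\mathbf h)\,d\mathbf h=-Q(f)>0.$$

By Bochner's theorem, $\int KF\ge0$ for every stationary covariance $K$ on $\mathbb R^{d+1}$. On the other hand, for large $c_s$,

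$$\int\varphi\big(g(\|\mathbf h\|)/c_s\big)F(\mathbf h)\,d\mathbf h=-\frac{\varphi'(0)Q(f)}{c_s}+o(1/c_s)<0. \tag{13}$$

This proves the second assertion.

For $d=2$ we have $\mathbb E|v_1|^p=1/(p+1)$. Thus, with $s=\rho/2$,

$$g_1(\rho)=2\arcsin s+\frac{2s}{\sqrt{1-s^2}},\qquad g_1'(0)=2,\qquad g_1''(\rho)=\frac{s(4-s^2)}{2(1-s^2)^{5/2}}.$$

Take $L=\sqrt3$, and consider the operator with kernel $g_1''(|x-y|)$ on $L^2[0,L]$. The kernel is nonnegative, so the largest eigenvalue is at least the modulus of any negative eigenvalue $\lambda$. Hence $\lambda^2$ is at most half the squared Hilbert–Schmidt norm:

$$\lambda^2\le\int_0^{\sqrt3/2}\Big(\frac{\sqrt3}2-s\Big)\frac{s^2(4-s^2)^2}{(1-s^2)^5}\,ds=\frac{1857}{128}-\frac{109\sqrt3}{256}\log(2+\sqrt3)<16.$$

The strict inequality persists for slightly larger $L$. So (12) gives $L^*>\sqrt3$, that is, $\theta_2^*>2\pi/3$.

For the upper bound, place weights $1,-1,-1,1$ at the points $0,\,0.2,\,1.6,\,1.8$. Conditional negative definiteness would require
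$$g_1(1.8)+g_1(1.4)-2g_1(1.6)-2g_1(0.2)\le0.$$
To four decimals, the four values of $g_1$ are $6.3690$, $3.5112$, $4.5213$ and $0.4013$. The left side exceeds $0.03$, so $L^*<1.8$. $\square$

### Proof of Theorem 3

Choose $\pi/2<\theta_0<\theta_1<\pi$ with $\theta_0$ at least the diameter of $D$. For a cutoff $\chi$ as in Lemma 2, let

$$S(\theta,u)=\chi(\theta)\sum_{k\ge1}a_k(u)D_k(\theta).$$

On $D\times T$ we have $S=K-C$. It suffices to represent the kernel $S$ by a self-adjoint Hilbert–Schmidt operator on $H_C(\mathbb S^d\times T)$. Its compression $M$ to $H_C(D\times T)$ then satisfies (7), and $I+M\succeq I/2$ by the second assertion of Theorem 1.

The space $H_C(\mathbb S^d\times T)$ is the orthogonal sum of the spaces spanned by the spherical harmonic coefficients $\{Z_{n,l}(t):t\in T\}$, for $n\ge0$ and $1\le l\le N_n$. The process $Z_{n,l}$ has covariance $b_n$. The kernel $S$ is block diagonal for this decomposition, with blocks $\lambda_n(S(\cdot,t-t'))$.

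*Case 2.* Choose $\chi$ by applying Lemma 2 to $\omega(n)+(d+2)\log(n+2)$. By (11) and (5), uniformly in $k$,

$$|\lambda_n(\chi D_k)|\le Ae^{-\omega(n)}(1+n)^{-d-1}.$$

Let $\mathbf A_k=[a_k(t_i-t_j)]\succeq0$, so that $\mathbf B=\sum_{k\ge1}\mathbf A_k$. The $n$th block $\mathbf S_n=\sum_{k\ge1}\lambda_n(\chi D_k)\mathbf A_k$ satisfies

$$\pm\mathbf S_n\preceq Ae^{-\omega(n)}(1+n)^{-d-1}\mathbf B\preceq A(1+n)^{-d-1}\mathbf B_n.$$

It therefore defines an operator of rank at most $p$ and norm at most $A(1+n)^{-d-1}$. Since $\sum_nN_n(1+n)^{-2d-2}<\infty$, the direct sum is Hilbert–Schmidt.

*Case 1.* Let $\mathbf Q_\tau=[\cos\tau(t_i-t_j)]\succeq0$. By (4) and Lemma 3, $\mathbf A_k\succeq ck^{-3/2}\mathbf A_*$ for $k\ge1$, where

$$\mathbf A_*=\int\min(r,r^2)e^{-\pi r/2}\,\mathbf Q_\tau\,d\Gamma,\qquad\text{while}\qquad\mathbf B=\int(1-e^{-\pi r/2})\,\mathbf Q_\tau\,d\Gamma.$$

Both weights are positive exactly when $r>0$. The two matrices thus have the same null space, so $\mathbf A_*\succeq c\mathbf B$. Taking $k=n^2+2$ in (6) gives
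$$\mathbf B_n\succeq\lambda_{k,n}\mathbf A_k\succeq c(1+n)^{-d-3}\mathbf B,$$
and Case 2 applies.

*Case 3.* The covariance $\sum_kq_1^ka_k(u)=C(\arccos q_1,u)$ is smooth, so its spectral measure has moments of all orders. Hence $\sum_kq_1^k\sup_u|a_k^{(j)}(u)|<\infty$ for every $j$. By (11), $S$ is smooth jointly in $(\theta,u)$.

Take $\zeta\in C_c^\infty(\mathbb R)$ equal to $1$ on $T$, and write

$$\zeta(t)\zeta(t')\lambda_n(S(\cdot,t-t'))=\iint e^{\mathrm i(\tau t-\tau't')}\hat S_n(\tau,\tau')\,d\tau\,d\tau'.$$

By (5) and integration by parts, $\hat S_n$ decays faster than every power of $1+n+|\tau|+|\tau'|$.

Put $p_n(\tau)=c(1+n+|\tau|)^{-\beta}$. By hypothesis, the map $Z_{n,l}(t)\mapsto e^{\mathrm i\tau t}$ extends to a contraction into $L^2(p_n\,d\tau)$. The squared Hilbert–Schmidt norm of the operator representing $S$ is therefore at most

$$\sum_nN_n\iint\frac{|\hat S_n(\tau,\tau')|^2}{p_n(\tau)p_n(\tau')}\,d\tau\,d\tau'<\infty. \qquad\square$$

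### Proof of Theorem 4

Suppose that $P_C$ is not orthogonal to $P_K$ for some $K\in\mathcal E$. Then (7) holds with $M$ Hilbert–Schmidt. In the first two cases we work at a single time. By (2),

$$K(2\cos(\theta/2),0)=K(2,0)+O(\theta^2),\qquad\theta\to0. \tag{14}$$

*Case 1.* By (6), $b_n=b_n(0)$ is nonincreasing along each parity. Since $\sum_nN_nb_n<\infty$, it follows that $b_n=o(n^{-d})$.

For large $N$, choose $J\ge cN^d$ disjoint caps of radius $1/N$ in $D\cap(-D)$, with centers $\mathbf s_j$. Fix a nonzero $\Psi\in C_c^\infty(0,1)$, and let $\Delta$ be the Laplacian on the sphere. Put

$$\psi_j(\mathbf s)=N^{d/2}\Psi(N\theta(\mathbf s,\mathbf s_j)),\qquad\phi_j=N^{-2d}\Delta^d\psi_j,\qquad\bar\phi_j(\mathbf s)=\phi_j(-\mathbf s).$$

Each $\phi_j$ has integral zero. In normal coordinates dilated by $N$, the function $N^{-d/2}\phi_j$ converges uniformly to $\Phi=\Delta_{\mathbb R^d}^d\Psi(\|\cdot\|)$, which is nonzero and has integral zero.

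Write $Z(f)=\int Zf$, using the uniform probability measure. Let $f=\sum_jx_j\phi_j$, and let $f_n$ be its component of degree $n$. The supports are disjoint, so $f$ and $\sum_jx_j\psi_j$ both have norm at most $A\|\mathbf x\|$. Hence $\sum_{n\ge1}\{1+(N/n)^{4d}\}\|f_n\|^2\le A\|\mathbf x\|^2$, and

$$\operatorname{var}Z(f)=\sum_{n\ge1}b_n\|f_n\|^2\le A\|\mathbf x\|^2\sup_{n\ge1}b_n\min\{1,(n/N)^{4d}\}=o(N^{-d})\|\mathbf x\|^2.$$

The same bound holds for the $\bar\phi_j$. Composing $M$ with the two maps $\mathbf x\mapsto Z(\sum_j x_j\phi_j)$ and $\mathbf x\mapsto Z(\sum_j x_j\bar\phi_j)$ gives

$$\sum_{j\le J}\langle MZ(\phi_j),Z(\bar\phi_j)\rangle^2\le\|M\|_{HS}^2\;o(N^{-2d}). \tag{15}$$

By (14), the kernel $K-C$ at distance $\pi-\theta$ equals a constant plus $C'(\pi)\theta+o(\theta)$. The constant contributes nothing to the inner products in (15). After rescaling, each of them equals

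$$N^{-d-1}\Big\{c\,C'(\pi)\iint\|\mathbf x-\mathbf y\|\,\Phi(\mathbf x)\Phi(\mathbf y)\,d\mathbf x\,d\mathbf y+o(1)\Big\}.$$

The double integral is a negative multiple of $\int|\hat\Phi(\boldsymbol\xi)|^2\|\boldsymbol\xi\|^{-d-1}d\boldsymbol\xi$, so it is nonzero. The left side of (15) is thus at least $cN^{-d-2}$. This forces $N^{d-2}=o(1)$, which is false for $d\ge2$.

*Case 2.* Choose $\mathbf s_j\to\mathbf s$ in $D\cap(-D)$ with $\epsilon_j=\theta(\mathbf s_j,\mathbf s)>0$. Let $V_j=\{Z(\mathbf s_j)-Z(\mathbf s)\}/\sqrt{\epsilon_j}$, and let $\bar V_j$ be its antipodal copy.

Since $C(\theta)$ is Lipschitz, both sequences are bounded, and $\operatorname{cov}(V_j,Z(\mathbf s'))=O(\sqrt{\epsilon_j})$ for each $\mathbf s'$. So $V_j\to0$ weakly, and compactness of $M$ gives $\langle MV_j,\bar V_j\rangle\to0$. However, (7) and (14) show that this quantity tends to $-2C'(\pi)>0$.

*Case 3.* Let
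$$\tilde\varphi(x)=\varphi(x)+x\varphi'(x)=\int\xi(x+\xi)^{-2}\mu(d\xi).$$
Then $0\le\tilde\varphi\le1$ and $\tilde\varphi'(0)=2\varphi'(0)<0$. For $u>0$,
$$\partial_uC(\theta,u)=-(1+u)^{-2}\,\tilde\varphi\big(\theta/\{c_s(1+u)\}\big).$$
So $C$ is Lipschitz in $u$. Fix $t$ in the interior of $T$. As in Case 2, the increments $V_h(\mathbf s)=\{Z(\mathbf s,t+h)-Z(\mathbf s,t)\}/\sqrt h$ tend weakly to zero as $h\downarrow0$. Hence $\langle MV_h(\mathbf s),V_h(\mathbf s')\rangle\to0$, which by (7) means

$$K_h(\rho):=\frac{K(\rho,0)-K(\rho,h)}h\longrightarrow\tilde\varphi(\theta/c_s)$$

for every distance $\theta$ that occurs in $D$. Since $D$ is connected, these distances cover $[0,\delta]$ for some $\delta>\theta_d^*$.

Each $K_h$ is a multiple of the spatial covariance of a time increment. It is therefore a covariance on $\mathbb R^{d+1}$, and $|K_h|\le K_h(0)\le A$. Take $F$ from the proof of Theorem 2. Then $\int K_hF\ge0$, and dominated convergence gives
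$$\int\tilde\varphi(g(\|\mathbf h\|)/c_s)F(\mathbf h)\,d\mathbf h\ge0.$$
This contradicts (13), applied to $\tilde\varphi$, once $c_s$ exceeds a threshold that does not depend on $K$. $\square$

### Proof of Theorem 5

Write $b_n=b_n(0)$ and $G(\theta)=|C'(0)|(2-\rho)$. Since $\rho=\sqrt2\,(1-\cos\theta)^{1/2}$, the coefficients of $G$ in powers of $\cos\theta$ are positive and asymptotic to $|C'(0)|k^{-3/2}/\sqrt{2\pi}$. By Lemma 3 and dominated convergence,

$$\sqrt{2\pi}\,k^{3/2}a_k(0)=|C'(0)|\{1-(-1)^k\kappa\}+o(1).$$

The numbers $\lambda_{k,n}$ are nonnegative, and they vanish unless $k\ge n$ and $k\equiv n\pmod2$. Therefore

$$b_n=\{1-(-1)^n\kappa+o(1)\}\,\lambda_n(G). \tag{16}$$

Let $\chi$ be a smooth even function that equals $1$ up to the diameter of the cap and vanishes near $\pi$. Define

$$H(\theta)=C(\pi-\theta)+\kappa C(\theta)-(1-\kappa^2)\{1-\chi(\theta)\}\,G(\pi-\theta).$$

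The function $\chi(\theta)G(\pi-\theta)$ has a smooth even periodic extension. By (5), its eigenvalues decay faster than every power of $n$. They are thus $o(b_n)$, by the lower bound in Case 1 of the proof of Theorem 3. We also have

$$\{(-1)^n+\kappa\}\{1-(-1)^n\kappa\}=(-1)^n(1-\kappa^2).$$

Together with (16), this gives $\lambda_n(H)=o(b_n)$. So $H$ is represented by a compact operator on $H_C(\mathbb S^d)$.

By continuity, the normalized error $e_j/\|e_j\|$ lies in the closed span of $Z(\mathbf s_1),Z(\mathbf s_2),\dots$. It is orthogonal to the first $j$ of these variables, so it tends weakly to zero. On the cap, $H=C(\pi-\theta)+\kappa C(\theta)$. Compactness then yields

$$\operatorname{cov}(e_j,\bar e_j)+\kappa\operatorname{var}e_j=o(\operatorname{var}e_j).$$

As $\operatorname{var}\bar e_j=\operatorname{var}e_j$, the correlation tends to $-\kappa$. Finally, $e_j+\kappa\bar e_j$ is the error of a linear predictor based on the enlarged set of sites. Its variance is $\{1-\kappa^2+o(1)\}\operatorname{var}e_j$. $\square$

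## References

Alegría, A., Cuevas-Pacheco, F., Diggle, P. and Porcu, E. (2021). The $\mathcal F$-family of covariance functions: A Matérn analogue for modeling random fields on spheres. *Spatial Statistics*, 43.

Arafat, A., Porcu, E., Bevilacqua, M. and Mateu, J. (2018). Equivalence and orthogonality of Gaussian measures on spheres. *Journal of Multivariate Analysis*, 167, 306–318.

Banerjee, S. (2005). On geodetic distance computations in spatial modeling. *Biometrics*, 61, 617–625.

Berg, C. and Porcu, E. (2017). From Schoenberg coefficients to Schoenberg functions. *Constructive Approximation*, 45, 217–241.

Bietti, A. and Bach, F. (2021). Deep equals shallow for ReLU networks in kernel regimes. *International Conference on Learning Representations*.

Chen, L. and Xu, S. (2021). Deep neural tangent kernel and Laplace kernel have the same RKHS. *International Conference on Learning Representations*.

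Dai, F. and Xu, Y. (2013). *Approximation Theory and Harmonic Analysis on Spheres and Balls*. Springer.

Datta, A., Banerjee, S., Finley, A. O. and Gelfand, A. E. (2016). Hierarchical nearest-neighbor Gaussian process models for large geostatistical datasets. *Journal of the American Statistical Association*, 111, 800–812.

Gneiting, T. (1999). Isotropic correlation functions on $d$-dimensional balls. *Advances in Applied Probability*, 31, 625–631.

Gneiting, T. (2013). Strictly and non-strictly positive definite functions on spheres. *Bernoulli*, 19, 1327–1349.

Guinness, J. and Fuentes, M. (2016). Isotropic covariance functions on spheres: Some properties and modeling considerations. *Journal of Multivariate Analysis*, 143, 143–152.

Huang, W. and Zhang, H. (2026). Exact-support counterexamples to Euclidean-to-spherical transfer of positive definiteness in even dimensions. arXiv:2608.25639.

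Ibragimov, I. A. and Rozanov, Y. A. (1978). *Gaussian Random Processes*. Springer.

Ingham, A. E. (1934). A note on Fourier transforms. *Journal of the London Mathematical Society*, 9, 29–32.

Jeong, J. and Jun, M. (2015). Covariance models on the surface of a sphere: When does it matter? *Stat*, 4, 167–182.

Kirchner, K. and Bolin, D. (2022). Necessary and sufficient conditions for asymptotically optimal linear prediction of random fields on compact metric spaces. *Annals of Statistics*, 50, 1038–1065.

Krein, M. G. (1944). On the problem of continuation of helical arcs in Hilbert space. *Doklady Akademii Nauk SSSR*, 45.

Krein, M. G. and Langer, H. (2014). Continuation of Hermitian positive definite functions and related questions. *Integral Equations and Operator Theory*, 78, 1–69.

Nie, Z. and Ma, C. (2019). Isotropic positive definite functions on spheres generated from those in Euclidean spaces. *Proceedings of the American Mathematical Society*, 147.

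Porcu, E., Alegría, A. and Furrer, R. (2018). Modeling temporally evolving and spatially globally dependent data. *International Statistical Review*, 86, 344–377.

Porcu, E., Bevilacqua, M. and Genton, M. G. (2016). Spatio-temporal covariance and cross-covariance functions of the great circle distance on a sphere. *Journal of the American Statistical Association*, 111, 888–898.

Schoenberg, I. J. (1938). Metric spaces and completely monotone functions. *Annals of Mathematics*, 39, 811–841.

Stein, E. M. and Weiss, G. (1971). *Introduction to Fourier Analysis on Euclidean Spaces*. Princeton University Press.

Stein, M. L. (1999). *Interpolation of Spatial Data: Some Theory for Kriging*. Springer.

Stein, M. L. (2005). Space-time covariance functions. *Journal of the American Statistical Association*, 100, 310–321.

White, P. and Porcu, E. (2019). Towards a complete picture of stationary covariance functions on spheres cross time. *Electronic Journal of Statistics*, 13, 2566–2594.
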